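\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thin}{\operatorname{thin}}

\title{Thin Perfect Matchings and Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a fractional perfect matching $x$, a perfect matching on the same vertices is $\alpha$-thin if it crosses every cut at most $\alpha$ times as heavily as $x$. The thin matching problem of Anari, Charikar and Ramakrishnan asks whether a constant $\alpha$ always suffices. Haqi and Oveis Gharan obtained polylogarithmic bounds for its general and bipartite forms. We settle the general form: every fractional perfect matching has an $O(1)$-thin perfect matching, which can be found in polynomial time. The proof decomposes an arbitrary weighted graph into well-connected pieces, at a loss of a factor $4$ in every cut, and applies the recent thin tree theorem to each piece.

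For the bipartite form, in which the matching must respect a given bipartition, we obtain the bound $O(\log n/\log\log n)$. We also show that the constant in the general form must exceed $2$, and we extend the constant bound to $T$-joins, Steiner forests and path factors.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A \emph{weighting} of a set $V$ of $n$ vertices is a nonnegative function $x$ on the edges of the complete graph $K_V$. For disjoint $A,B\subseteq V$, write $x(A,B)$ for the total weight between $A$ and $B$, and put $d_x(A)=x(A,V\setminus A)$. We regard a graph $F$ on $V$ as a $0$--$1$ weighting, and call it \emph{$\alpha$-thin} with respect to $x$ if
\begin{equation*}
d_F(A)\le\alpha\, d_x(A)\qquad\text{for every }A\subseteq V.
\end{equation*}
The edges of $F$ need not lie in the support of $x$. For even $n$, define
\begin{align*}
\thin(x)&=\inf\{\alpha:\text{some perfect matching of $K_V$ is $\alpha$-thin with respect to }x\},\\
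\lambda(x)&=\min\{d_x(A): |A|\text{ is odd}\}.
\end{align*}
Every perfect matching leaves every odd set, so $\thin(x)\ge1/\lambda(x)$. A \emph{fractional perfect matching} is a convex combination of perfect matchings. By Edmonds' theorem \cite{Edmonds}, this means that all weighted degrees equal $1$ and $\lambda(x)=1$.

Thinness was first studied for spanning trees, following a conjecture of Goddyn \cite{Goddyn}. Suppose that every cut has weight at least $1$. Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi \cite{AGMOS} found an $O(\log n/\log\log n)$-thin spanning tree and used it to approximate the asymmetric travelling salesman problem. Anari and Oveis Gharan \cite{AO} lowered the thinness to $(\log\log n)^{O(1)}$. A recent preprint of OpenAI \cite{OpenAI} obtains an absolute constant, with a polynomial-time construction.

A fractional perfect matching has no such connectivity, since its even cuts can be arbitrarily small. Every thin matching must avoid these small cuts completely. Anari, Charikar and Ramakrishnan \cite{ACR} met the resulting rounding problem in their study of distortion in bipartite metric matching, and conjectured that constant thinness is attainable. Haqi and Oveis Gharan \cite{HO} treated it for both bipartite and general graphs. They showed that thinness $\Omega(n)$ can be forced if the matching is confined to the support of $x$, and that polylogarithmic thinness is always possible without this restriction. The problem thus has two forms.

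\begin{problem}[\textbf{General form}; see \cite{HO}]\label{prob:general}
Is there an absolute constant $c$ such that $\thin(x)\le c$ for every fractional perfect matching $x$?
\end{problem}

\begin{problem}[\textbf{Bipartite form}; see \cite{ACR,HO}]\label{prob:bipartite}
If $x$ is a fractional perfect matching between two classes $V_1,V_2$, is there an $O(1)$-thin perfect matching between $V_1$ and $V_2$?
\end{problem}

We settle Problem~\ref{prob:general}. In fact, the smallest odd cut determines $\thin(x)$ up to a constant factor for every weighting.

\begin{theorem}\label{thm:general}
There is an absolute constant $c_1$ such that every weighting $x$ of an even number of vertices with $\lambda(x)>0$ satisfies
\begin{equation*}
\frac1{\lambda(x)}\le\thin(x)\le\frac{c_1}{\lambda(x)}.
\end{equation*}
Consequently, every fractional perfect matching has a $c_1$-thin perfect matching. For a rational fractional perfect matching, one can be found in deterministic polynomial time.
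\end{theorem}

Theorem~\ref{thm:general} uses the thin tree theorem of \cite{OpenAI} as a black box. What we prove is that any bound for trees gives the same bound for matchings, up to a factor $48$. In particular, the published theorem of \cite{AO} already yields $\thin(x)\le(\log\log n)^{O(1)}$ for fractional perfect matchings.

We do not settle Problem~\ref{prob:bipartite}, which is the setting of \cite{ACR}. Our method does give a sublogarithmic bound for it, without using \cite{OpenAI}.

\begin{theorem}\label{thm:bipartite}
There is an absolute constant $c_2$ with the following property. If $x$ is a fractional perfect matching between $V_1$ and $V_2$, where $|V_1|+|V_2|=n\ge4$, then some perfect matching between $V_1$ and $V_2$ is $(c_2\log n/\log\log n)$-thin with respect to $x$.
\end{theorem}

For the uniform fractional perfect matching, $\thin(x)=2-2/n$. A small perturbation shows that $c_1$ cannot be $2$.

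\begin{theorem}\label{thm:lower}
There is an absolute constant $c_3>0$ such that, for all sufficiently large even $n$, some fractional perfect matching $x$ on $n$ vertices has $\thin(x)\ge2+c_3n^{-1/2}$.
\end{theorem}

The constant bound extends to other requirements. Following Goemans and Williamson \cite{GW}, call $h:2^V\to\{0,1\}$ \emph{proper} if $h(V)=0$, $h(A)=h(V\setminus A)$ for all $A$, and $h(A\cup B)\le\max\{h(A),h(B)\}$ for all disjoint $A,B$.

\begin{theorem}\label{thm:proper}
Let $h$ be proper, and let $x$ be a weighting with $d_x(A)\ge h(A)$ for every $A\subseteq V$. Then there is a $c_1$-thin forest $F$ on $V$ with $d_F(A)\ge h(A)$ for every $A\subseteq V$.
\end{theorem}

Our lower bound uses the work of Yang and Zeng \cite{YZ} on intersections of oriented graphs, which develops a method of Bollob\'as and Scott \cite{BS11,BS15}. They compare the perfect matchings of a four-set, use parity to keep a local quantity away from zero, and add up the effects of disjoint local moves. The proof of Theorem~\ref{thm:lower} adapts their argument directly. For the upper bounds, we detach one set at a time by four-vertex exchanges, parity shows that the resulting pieces can be matched internally, and the costs of the successive steps telescope. The main difficulty is that the exchanges may use up almost all of a cut inside the detached set. We show that such cuts form a chain and that none of them has to be crossed.

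Section~\ref{sec:tools} collects the results that we quote. Section~\ref{sec:exchanges} studies the exchanges, and Section~\ref{sec:narrow} proves the decomposition theorem. Section~\ref{sec:transpositions} contains the transposition argument for the lower bound. Theorems~\ref{thm:general}--\ref{thm:lower} are deduced in Section~\ref{sec:main}, and Theorem~\ref{thm:proper} in Section~\ref{sec:other}.

\section{Definitions and auxiliary tools}\label{sec:tools}
Logarithms are natural. For $P\subseteq V$, let $x[P]$ be the restriction of $x$ to $K_P$. A weighting is \emph{$k$-connected} if $d_x(A)\ge k$ whenever $\varnothing\ne A\subsetneq V$. Two vertices are \emph{linked} in $x$ if every cut separating them has weight at least $1$. This is an equivalence relation.

In the upper bounds we may assume that $x$ is rational. Indeed, the only hypotheses used are lower bounds on cuts. They remain true for rational $x^{(k)}$ with $x\le x^{(k)}\le(1+1/k)x$, and one of the finitely many graphs on $V$ serves for infinitely many $k$.

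Let $\theta(n)$ be the least $\alpha$ such that every $1$-connected rational weighting of at most $n$ vertices has an $\alpha$-thin spanning tree. Clearing denominators in the known results for multigraphs gives the following bounds.

\begin{theorem}[\textbf{Thin trees}]\label{thm:trees}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Anari and Oveis Gharan \cite{AO})} As $n\to\infty$, we have $\theta(n)\le(\log\log n)^{O(1)}$.
\item \textup{(OpenAI \cite{OpenAI})} There is an absolute constant $C$ such that every $k$-edge-connected loopless multigraph has a spanning tree containing at most a $C/k$ fraction of every cut. The tree can be found in deterministic polynomial time, with multiplicities given in binary. In particular, $\theta(n)\le C$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Lov\'asz} \cite{Lovasz}]\label{thm:splitting}
Let $s$ be a vertex of a multigraph in which all degrees are even. The edges at $s$ can be paired so that replacing each pair $us,sv$ by $uv$, and discarding loops, preserves the edge-connectivity between every two vertices other than $s$.
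\end{theorem}

Such a pairing can be found in polynomial time, with multiplicities given in binary \cite{Frank}.

A \emph{flow} on $V$ is a skew-symmetric matrix $f$, and its \emph{divergence} is $b(u)=\sum_vf_{uv}$. Write $b(A)=\sum_{u\in A}b(u)$. By the max-flow min-cut theorem, a flow with divergence $b$ and $|f|\le x$ exists if and only if
\begin{equation}\label{eq:cut-condition}
|b(A)|\le d_x(A)\qquad\text{for every }A\subseteq V.
\end{equation}
If $b$ and $x$ are integral, then the flow can be chosen integral.

\begin{lemma}\label{lem:classes}
Let $h$ be proper and suppose that $d_x\ge h$. If $A$ separates no linked pair, then $h(A)=0$.
\end{lemma}
\begin{proof}[\bf Proof]
Take a Gomory--Hu tree of $x$ \cite{GH}. This is a tree on $V$ in which each edge is labelled by the $x$-weight of the cut that it defines, and the minimum cut between any two vertices equals the smallest label on the path joining them. Delete the edges with label less than $1$. The remaining components are the classes of linked vertices.

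Both sides of a deleted edge have $h=0$. The complement of a class is a disjoint union of such sides, so it has $h=0$, and hence so does the class. Finally, $A$ is a disjoint union of classes.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $F$ be a forest, and let $T$ be a set of vertices that meets each component in an even number of vertices. Then $K_T$ has a perfect matching $M$ with $d_M\le d_F$.
\end{lemma}
\begin{proof}[\bf Proof]
Root each component and work upwards from the leaves. At a vertex $v$, collect the unmatched vertices passed up by its children, together with $v$ if $v\in T$. Pair them, and pass the remaining one, if any, to the parent. Nothing remains at the root. The paths of $F$ joining matched pairs are edge-disjoint, and a cut separating a pair contains an edge of its path.
\end{proof}

\section{Bounding in terms of exchanges}\label{sec:exchanges}
Let $S\subseteq V$. For $a,a'\in S$ and distinct $u,v\notin S$, consider exchanging the edges $ua,va'$ for $uv,aa'$. We allow $a=a'$. We keep the outer edge $uv$ and charge the inner edge $aa'$ to the weight inside $S$.

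Formally, a \emph{reduction of $x$ at $S$} is a weighting $x'=x[V\setminus S]+z$ of $V\setminus S$, where $z\ge0$ and
\begin{equation}\label{eq:reduction}
\sum_vz_{uv}\le x(u,S)\qquad\text{for every }u\notin S.
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $x'$ be a reduction of $x$ at $S$. For $U\subseteq V$, put $A=U\cap S$. Then
\begin{equation*}
d_{x'}(U\setminus S)\le d_x(U)-x(A,S\setminus A)+\frac{d_x(S)}2\,\mathbf 1_{\{\varnothing\ne A\ne S\}}.
\end{equation*}
\end{lemma}
\begin{proof}[\bf Proof]
Let $\rho(u,v)$ be $1$ if $U$ separates $u$ from $v$, and $0$ otherwise. Then
\begin{equation*}
\rho(u,v)\le\rho(u,a)+\rho(v,a')+\rho(a,a').
\end{equation*}
For each unordered pair $uv$ with $z_{uv}>0$ and each $(a,a')\in S^2$, multiply this inequality by
\begin{equation*}
z_{uv}\,\frac{x_{ua}}{x(u,S)}\,\frac{x_{va'}}{x(v,S)},
\end{equation*}
and add. The left side becomes $d_z(U\setminus S)$. By \eqref{eq:reduction}, each $\rho(u,a)$ has total coefficient at most $x_{ua}$. The terms $\rho(a,a')$ have total coefficient $\sum_{uv}z_{uv}\le d_x(S)/2$, and they vanish if $A\in\{\varnothing,S\}$. Adding the contribution of the edges inside $V\setminus S$ gives the result.
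\end{proof}

The exchanges can be chosen to preserve either of the two conditions that we need.

\begin{lemma}\label{lem:choice}
Let $x$ be rational and let $\varnothing\ne S\subseteq V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a rational reduction at $S$ in which all linked pairs outside $S$ remain linked.
\item If $b\in\Z^V$ satisfies \eqref{eq:cut-condition} and $b(S)=0$, then there is a rational reduction $x'$ at $S$ with $|b(A)|\le d_{x'}(A)$ for every $A\subseteq V\setminus S$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof]
For (i), scale $x$ to a multigraph with even degrees and contract $S$ to one vertex. This does not decrease the edge-connectivity between vertices outside $S$. Apply Theorem~\ref{thm:splitting} and scale back.

For (ii), take a rational flow $f$ with divergence $b$ and $|f|\le x$. For $u\notin S$, let $i_u$ and $o_u$ be the positive and negative parts of $\sum_{a\in S}f_{ua}$. Since $b(S)=0$, the sums $\sum_ui_u$ and $\sum_uo_u$ have a common value $\eta$. If $\eta=0$, take $z=0$ and let $f'$ be the restriction of $f$. Otherwise put
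\begin{equation*}
z_{uv}=\frac{i_uo_v+i_vo_u}{\eta},\qquad f'_{uv}=f_{uv}+\frac{i_uo_v-i_vo_u}{\eta}.
\end{equation*}
As $i_uo_u=0$, we have $\sum_vz_{uv}=i_u+o_u\le x(u,S)$. In both cases $f'$ has divergence $b$ on $V\setminus S$ and $|f'|\le x'$.
\end{proof}

\section{Minimal sets and narrow cuts}\label{sec:narrow}
Fix a weighting $x$ of a nonempty set $V$. Let $S$ be an inclusion-minimal nonempty set with $d_x(S)\le1/2$. Such a set exists because $d_x(V)=0$. For $A\subseteq S$, write
\begin{equation*}
e(A)=x(A,S\setminus A),\qquad p(A)=x(A,V\setminus S).
\end{equation*}
The function $p$ is additive, and $p(S)\le1/2$. By minimality,
\begin{equation}\label{eq:minimal}
d_x(A)=e(A)+p(A)>\frac12\qquad\text{whenever }\varnothing\ne A\subsetneq S.
\end{equation}
Adding \eqref{eq:minimal} for $A$ and $S\setminus A$ gives
\begin{equation}\label{eq:quarter}
e(A)>\frac14\qquad\text{whenever }\varnothing\ne A\subsetneq S.
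\end{equation}
By Lemma~\ref{lem:exchange}, a reduction at $S$ therefore increases no cut. However, the guaranteed saving $e(A)-1/4$ may be too small to pay for an edge across $A$.

\subsection{The chain of narrow cuts}
Call $A$ \emph{narrow} if $\varnothing\ne A\subsetneq S$ and $e(A)\le1/3$. The complement in $S$ of a narrow set is narrow, and \eqref{eq:minimal} gives
\begin{equation}\label{eq:ports}
p(A)>\frac16\qquad\text{for every narrow set }A.
\end{equation}
The next argument is in the spirit of the chain of narrow cuts used by An, Kleinberg and Shmoys \cite{AKS} for the path travelling salesman problem.

\begin{lemma}\label{lem:chain}
There is a chain $\varnothing=A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_m=S$ such that the narrow sets are exactly $A_1,\ldots,A_{m-1}$ and their complements in $S$.
\end{lemma}
\begin{proof}[\bf Proof]
If no set is narrow, take $m=1$. Otherwise we use two facts.

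First, no three narrow sets are pairwise disjoint, by \eqref{eq:ports}. Second, if $A,B$ are narrow, then one of $A\cap B$, $A\setminus B$, $B\setminus A$ and $S\setminus(A\cup B)$ is empty. Indeed, the values of $d_x$ on these four sets have sum at most
\begin{equation*}
2e(A)+2e(B)+p(S)\le\frac43+\frac12<2,
\end{equation*}
which contradicts \eqref{eq:minimal} if all four are nonempty.

Let $A_1$ be an inclusion-minimal narrow set, and fix $a\in A_1$. Suppose that a narrow set $B$ contains $a$ but not all of $A_1$. Minimality gives $B\not\subseteq A_1$, so the second fact gives $A_1\cup B=S$. Then $S\setminus B$ is a narrow subset of $A_1\setminus\{a\}$, a contradiction. Thus every narrow set containing $a$ contains $A_1$.

If two such sets $B,B'$ were incomparable, then $B\cup B'=S$ by the second fact. The narrow sets $A_1$, $S\setminus B$ and $S\setminus B'$ would then be pairwise disjoint. Hence the narrow sets containing $a$ form a chain, and all other narrow sets are their complements.
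\end{proof}

\begin{lemma}\label{lem:pieces}
Put $P_i=A_i\setminus A_{i-1}$ for $1\le i\le m$. Then $d_x(P_i)\le5/6$, and $x[P_i]$ is $(1/12)$-connected. Moreover, for every reduction $x'$ at $S$ and every $U\subseteq V$,
\begin{equation}\label{eq:telescoping}
d_{x'}(U\setminus S)+\frac14\sum_{i=1}^md_{x[P_i]}(U\cap P_i)\le d_x(U).
\end{equation}
\end{lemma}
\begin{proof}[\bf Proof]
If $i\in\{1,m\}$, then $e(P_i)\le1/3$ and $p(P_i)\le1/2$. If $1<i<m$, then \eqref{eq:ports} gives
\begin{equation*}
e(P_i)\le e(A_{i-1})+e(A_i)\le\frac23,\qquad p(P_i)=p(S)-p(A_{i-1})-p(S\setminus A_i)<\frac16.
\end{equation*}
In both cases $d_x(P_i)\le5/6$. For $\varnothing\ne A\subsetneq P_i$, it follows from \eqref{eq:minimal} that
\begin{equation*}
2x(A,P_i\setminus A)=d_x(A)+d_x(P_i\setminus A)-d_x(P_i)>1-\frac56.
\end{equation*}
So $x[P_i]$ is $(1/12)$-connected.

To prove \eqref{eq:telescoping}, let $A=U\cap S$. If $A$ is empty, equal to $S$, or narrow, then it is a union of pieces $P_i$. The sum in \eqref{eq:telescoping} is then zero, and the inequality follows from Lemma~\ref{lem:exchange} and \eqref{eq:quarter}. In every other case $e(A)>1/3$, and Lemma~\ref{lem:exchange} gives
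\begin{equation*}
d_x(U)-d_{x'}(U\setminus S)\ge e(A)-\frac14\ge\frac{e(A)}4\ge\frac14\sum_{i=1}^md_{x[P_i]}(U\cap P_i).\qedhere
\end{equation*}
\end{proof}

\subsection{The decomposition}
\begin{theorem}\label{thm:decomposition}
For every rational weighting $x$ of $V$, there are a partition $\mathcal P$ of $V$ and $(1/12)$-connected rational weightings $x_P$ of the parts $P\in\mathcal P$ such that
\begin{equation}\label{eq:domination}
\sum_{P\in\mathcal P}d_{x_P}(U\cap P)\le4d_x(U)\qquad\text{for every }U\subseteq V.
\end{equation}
They can be chosen to have either one of the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two linked vertices lie in the same part.
\item For a prescribed $b\in\Z^V$ satisfying \eqref{eq:cut-condition}, we have $|b(A)|\le6d_{x_P}(A)$ whenever $A\subseteq P\in\mathcal P$.
\end{enumerate}
\end{theorem}
\begin{proof}[\bf Proof]
We use induction on $|V|$, the empty case being trivial. Take $S$ and $P_1,\ldots,P_m$ as above, and put $x_{P_i}=x[P_i]$.

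In case (i), the bound $d_x(P_i)<1$ shows that $P_i$ separates no linked pair. Choose $x'$ by Lemma~\ref{lem:choice}(i).

In case (ii), let $A\subseteq P_i$ with $b(A)\ne0$. Then $|b(A)|\ge1$, so
\begin{equation*}
|b(A)|\le d_x(A)\le d_{x_{P_i}}(A)+d_x(P_i)\le d_{x_{P_i}}(A)+\frac56|b(A)|.
\end{equation*}
Thus $P_i$ satisfies (ii). Also $b(S)=0$, since it is an integer of absolute value at most $1/2$. Choose $x'$ by Lemma~\ref{lem:choice}(ii).

In either case, apply the induction hypothesis to $x'$ and adjoin $P_1,\ldots,P_m$ to the resulting partition of $V\setminus S$. The chosen property holds for all parts, and \eqref{eq:domination} follows from \eqref{eq:telescoping}.
\end{proof}

\begin{theorem}\label{thm:forest}
Every weighting of $n$ vertices has a $48\theta(n)$-thin forest in which any two linked vertices lie in the same component.
\end{theorem}
\begin{proof}[\bf Proof]
Apply Theorem~\ref{thm:decomposition}(i). On each part $P$, choose a spanning tree that is $12\theta(n)$-thin with respect to $x_P$. By \eqref{eq:domination}, the union of these trees is $48\theta(n)$-thin.
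\end{proof}

\section{Transpositions and thinness}\label{sec:transpositions}
Let $n=2m$ be large, and let $q$ be the adjacency matrix of a graph on $V$. Given a labelled perfect matching $M=\{a_1b_1,\ldots,a_mb_m\}$, define
\begin{equation*}
w_{ij}=q_{a_ia_j}+q_{b_ib_j}-q_{a_ib_j}-q_{b_ia_j},\qquad\Phi_M(\sigma)=\sum_{i<j}w_{ij}\sigma_i\sigma_j.
\end{equation*}
A vector $\sigma\in\{-1,1\}^m$ determines a signing $s$ of $V$ by $s(a_i)=\sigma_i$ and $s(b_i)=-\sigma_i$. Changing $\sigma_i$ transposes $a_i$ and $b_i$. The following lemma uses the amplification argument of \cite{BS15,YZ}.

\begin{lemma}\label{lem:amplification}
For all sufficiently large even $n$, there is a graph such that every labelled perfect matching $M$ has $\Phi_M(\sigma)\ge n^{3/2}/20000$ for some $\sigma\in\{-1,1\}^m$.
\end{lemma}
\begin{proof}[\bf Proof]
Put $I=\{1,\ldots,\lfloor m/2\rfloor\}$ and $J=[m]\setminus I$, and choose the graph uniformly at random. For fixed $M$, the numbers $w_{ij}$ with $(i,j)\in I\times J$ are independent, and each is odd with probability $1/2$. By Hoeffding's inequality, fewer than a third are odd with probability at most $e^{-|I||J|/18}$. Likewise, for a fixed signing $s$, the inequality
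\begin{equation}\label{eq:quasirandom}
\Bigl|\sum_{uv\in\binom V2}\bigl(q_{uv}-\tfrac12\bigr)s(u)s(v)\Bigr|\le n^{3/2}
\end{equation}
fails with probability at most $2e^{-4n}$. There are $n!$ labelled matchings and $2^n$ signings, so some graph avoids all these events.

Fix this graph and a matching $M$. Removing the $m$ pairs of $M$ from the sum in \eqref{eq:quasirandom} leaves $\Phi_M(\sigma)$. Hence $|\Phi_M|\le2n^{3/2}$ on $\{-1,1\}^m$, and by multilinearity on $[-1,1]^m$.

Choose $\tau\in\{-1,1\}^J$ uniformly. For $i\in I$, let $Y_i=\sum_{j\in J}w_{ij}\tau_j$, and let $y_i$ be its sign. Let $N_i$ count the $j\in J$ for which $w_{ij}$ is odd. Khintchine's inequality, with its sharp constant $1/\sqrt2$, gives
\begin{equation*}
\E\sum_{i\in I}|Y_i|\ge\sum_{i\in I}\sqrt{N_i/2}\ge\frac{\sum_iN_i}{\sqrt{2|J|}}\ge\frac{|I|\sqrt{|J|}}{3\sqrt2}\ge\frac{n^{3/2}}{50}.
\end{equation*}
For $0\le t\le1$, we have
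\begin{equation*}
\Phi_M(ty,\tau)=\Phi_M(0,\tau)+t\sum_{i\in I}|Y_i|+t^2\Phi_M(y,0).
\end{equation*}
The first term has mean zero, so the expectation is at least $(t/50-2t^2)n^{3/2}$. Take $t=1/200$. Since a multilinear function on a cube attains its maximum at a vertex, the lemma follows.
\end{proof}

\section{Proofs of the main results}\label{sec:main}
\subsection{General graphs}
\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
The lower bound was noted in the introduction. For the upper bound, scale so that $\lambda(x)=1$, and take the forest $F$ of Theorem~\ref{thm:forest}. The function $h(A)=|A|\bmod2$ is proper and satisfies $d_x\ge h$. By Lemma~\ref{lem:classes}, every component of $F$ has even order. Lemma~\ref{lem:pairing} with $T=V$ now gives a perfect matching $M$ with
\begin{equation*}
d_M\le d_F\le48\theta(n)\,d_x.
\end{equation*}
By Theorem~\ref{thm:trees}(ii), we may take $c_1=48C$.

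It remains to check the running time for a rational fractional perfect matching. To find the minimal set $S$, start with $S=V$. For distinct $u,v\in S$, minimize $d_x(A)$ subject to $u\in A\subseteq S\setminus\{v\}$. Replace $S$ by $A$ whenever the minimum is at most $1/2$, and stop when no replacement is possible. Two vertices of $S$ lie in the same piece $P_i$ exactly when the minimum cut between them in $x[S]$ exceeds $1/3$. Both tasks use polynomially many minimum-cut computations.

The reduction is computed by the algorithm for Theorem~\ref{thm:splitting}. Contraction and splitting keep all degrees even and do not increase the total weight, so one initial scaling suffices and the bit lengths stay polynomial. There are at most $n$ reductions. The trees are supplied by Theorem~\ref{thm:trees}(ii), and the proof of Lemma~\ref{lem:pairing} constructs $M$.
\end{proof}

\subsection{Bipartite graphs}
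A tree need not have enough capacity to join the two classes of a bipartition. We supplement it by a random sample, in the manner of Karger \cite{Karger}.

\begin{lemma}\label{lem:sampling}
Let $n$ be sufficiently large, and let $w$ be a $(1/12)$-connected rational weighting of at most $n$ vertices. There is an integral weighting $g$ of the same vertices such that
\begin{equation*}
6d_w\le d_g\le\frac{201\log n}{\log\log n}\,d_w.
\end{equation*}
\end{lemma}
\begin{proof}[\bf Proof]
We may assume that there are at least two vertices. Put $L=\log n$, $K=\lceil5\sqrt L\,\rceil\ge12$ and $\alpha=200L/\log L$. For large $n$,
\begin{equation}\label{eq:alpha}
\alpha\log\frac{\alpha}{eK}\ge96L.
\end{equation}
Let $F$ be a $12\theta(n)$-thin spanning tree for $w$. Let $Y_{uv}$ be independent Poisson variables with means $Kw_{uv}$, and put $g=Y+6KF$. A Poisson variable $Z$ with mean $\mu$ satisfies $\Pr(Z\le\mu/2)\le e^{-\mu/8}$, and $\Pr(Z\ge t)\le(e\mu/t)^t$ for $t>\mu$.

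For the lower bound, consider a cut $A$ with $d_F(A)=j\ge1$. There are at most $n^j$ such cuts, since a cut is determined by the tree edges that it contains. If $d_w(A)\le Kj$, then $d_g(A)\ge6Kj\ge6d_w(A)$. Otherwise
\begin{equation*}
\Pr\bigl(d_Y(A)<6d_w(A)\bigr)\le e^{-K^2j/8}\le n^{-3j}.
\end{equation*}

For the upper bound, let $\kappa\ge1/12$ be the minimum cut of $w$. For each integer $j\ge1$, at most $n^{2j}$ cuts have weight at most $j\kappa$ \cite{Karger}. If $j=\lceil d_w(A)/\kappa\rceil$, then $d_w(A)\ge j\kappa/2\ge j/24$. Hence \eqref{eq:alpha} gives
\begin{equation*}
\Pr\bigl(d_Y(A)\ge\alpha d_w(A)\bigr)\le\left(\frac{eK}{\alpha}\right)^{\alpha j/24}\le n^{-4j}.
\end{equation*}

The total failure probability is at most $2\sum_{j\ge1}n^{-2j}<1$. So some outcome satisfies $6d_w\le d_g\le(\alpha+72K\theta(n))d_w$. By Theorem~\ref{thm:trees}(i), we have $72K\theta(n)\le L/\log L$ for large $n$.
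\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bipartite}]
Let $b$ equal $1$ on $V_1$ and $-1$ on $V_2$. Directing $x$ from $V_1$ to $V_2$ gives a flow with divergence $b$, so \eqref{eq:cut-condition} holds. Apply Theorem~\ref{thm:decomposition}(ii), and then apply Lemma~\ref{lem:sampling} to each $x_P$ to obtain $g_P$. If $n$ is small, use the lemma with a fixed larger value of $n$, which only affects $c_2$.

Let $g=\sum_Pg_P$. For every $U\subseteq V$,
\begin{equation*}
|b(U)|\le\sum_P|b(U\cap P)|\le6\sum_Pd_{x_P}(U\cap P)\le d_g(U)\le\frac{c_2\log n}{\log\log n}\,d_x(U),
\end{equation*}
where the last step uses \eqref{eq:domination}. Hence there is an integral flow with divergence $b$ and absolute value at most $g$. Decompose it into unit paths and cycles. Exactly one path starts at each vertex of $V_1$, and exactly one ends at each vertex of $V_2$. Match the ends of each path. A cut separating these ends is crossed by the path, so the resulting matching $M$ satisfies $d_M\le d_g$.
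\end{proof}

\subsection{The lower bound}
\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Let $q$ be the graph from Lemma~\ref{lem:amplification}, and let $\bar q$ be its edge density. As in \cite{YZ}, remove the degree component by setting
\begin{equation*}
r_u=\sum_{v\ne u}(q_{uv}-\bar q),\qquad R_{uv}=q_{uv}-\bar q-\frac{r_u+r_v}{n-2}\quad(u\ne v).
\end{equation*}
Since $\sum_ur_u=0$, the rows of $R$ sum to zero. Also $|R_{uv}|\le4$, and replacing $q$ by $R$ does not change any $w_{ij}$. Define
\begin{equation*}
x_{uv}=\frac{1+R_{uv}/8}{n-1}.
\end{equation*}
Every weighted degree is $1$. If $3\le|A|\le n-3$, then $d_x(A)\ge3(n-3)/(2n-2)\ge1$. Thus $x$ is a fractional perfect matching.

Let $M$ be any perfect matching. Its total $x$-weight $x(M)$ is at most $3n/(4n-4)\le1$. Take $\sigma$ from Lemma~\ref{lem:amplification}, let $s$ be the corresponding signing, and put $U=\{v:s(v)=1\}$. Then $d_M(U)=n/2$, whereas
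\begin{equation*}
d_x(U)=\sum_{uv\in\binom V2}x_{uv}\frac{1-s(u)s(v)}2=\frac n4+\frac{x(M)}2-\frac{\Phi_M(\sigma)}{16(n-1)}\le\frac n4-\frac{\sqrt n}{10^6}
\end{equation*}
for large $n$. Hence $d_M(U)/d_x(U)\ge2+8\cdot10^{-6}n^{-1/2}$.
\end{proof}

\section{Thin forests for other requirements}\label{sec:other}
The forest in Theorem~\ref{thm:forest} depends only on $x$. It therefore serves for all proper functions below $d_x$ at once.

\begin{proof}[\bf Proof of Theorem~\ref{thm:proper}]
Take $F$ from Theorem~\ref{thm:forest}. It is $c_1$-thin by Theorem~\ref{thm:trees}(ii). If $d_F(A)=0$, then $A$ is a union of components of $F$ and separates no linked pair. Lemma~\ref{lem:classes} then gives $h(A)=0$.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $x$ be a weighting of $V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $T\subseteq V$ have even size. If $d_x(A)\ge1$ whenever $|A\cap T|$ is odd, then $K_T$ has a $c_1$-thin perfect matching. In particular, $K_V$ has a $c_1$-thin $T$-join.
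\item If $d_x(A)\ge1$ whenever $A$ separates one of the pairs $s_1t_1,\ldots,s_kt_k$, then some $c_1$-thin forest connects $s_i$ to $t_i$ for every $i$.
\item Let $\ell$ divide $n$. If $d_x(A)\ge1$ whenever $\ell$ does not divide $|A|$, then $K_V$ has a $2c_1$-thin spanning subgraph whose components are paths on $\ell$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}[\bf Proof]
In each case the indicator of the stated condition on $A$ is proper. Let $F$ be the forest given by Theorem~\ref{thm:proper}. Part (ii) is immediate, and (i) follows from Lemma~\ref{lem:pairing}.

For (iii), every component of $F$ has order divisible by $\ell$. Walk around each component, using every edge twice, and skip repeated vertices. This gives disjoint spanning paths whose union has cut function at most $2d_F$. Break these paths into consecutive blocks of $\ell$ vertices.
\end{proof}

\section*{Declaration on the use of AI}
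The arguments and text of this paper were produced by Claude, an AI system.

\end{document}
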